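\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\RN}{\mathcal R_N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title[Exact Minimax Risk in Binary Choice Models]{Exact Asymptotic Minimax Risk in Random Coefficients Binary Choice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimax mean integrated squared error, including its constant, for the density of the random coefficients in a binary choice model. The law of the covariates is unknown, and its density need not be smooth or bounded away from zero. For every such law we find the order of the risk over a Sobolev ball, and the limit of the risk normalized by the rate of Gautier and Kitamura. This limit is infinite whenever the covariates have finite variance. We therefore also obtain exact asymptotics for polynomial, exponential and Gaussian tails, with two or more covariates. One estimator, which does not estimate the density of the covariates, attains all these constants. For polynomial tails, a modification attains them without knowledge of the smoothness or the radius.
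\end{abstract}
\maketitle

\section{Introduction}
We work with the binary choice model
\begin{equation}\label{model}
Y=\I\{X'\beta\ge0\},
\end{equation}
in which $X=(1,\tilde X')'\in\R^d$, $d\ge2$, is observed and the random vector $\beta$ is not. Only directions matter in \eqref{model}, so both vectors are rescaled to lie on the unit sphere $\Sph=\Sph^{d-1}$, whose surface measure is $\sigma$. The law $\mu$ of $X$ is called the design. It is carried by $H^+=\{x\in\Sph:\mathbf n'x\ge0\}$, where $\mathbf n=(1,0,\dots,0)'$, and $f_X$ is the density of its absolutely continuous part. The data are $N$ independent copies $(y_i,x_i)$ of $(Y,X)$. The following condition is in force throughout.

\begin{ass}\label{basic}
$\beta$ is independent of $X$ and has a density $f_\beta$ with $f_\beta(b)f_\beta(-b)=0$ for almost every $b$.
\end{ass}

Write $f^-(b)=(f(b)-f(-b))/2$. The last requirement says that $f_\beta=2\max(f_\beta^-,0)$, the identity on which the estimator of Gautier and Kitamura (2013) rests. It follows from the hemisphere condition of Ichimura and Thompson (1998), and was singled out by Gautier and Le Pennec (2018).

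Let $\HH$ be the space of real odd functions in $\mathrm L^2(\Sph)$, with norm $\|\cdot\|$. For $s>0$ put $A=(-\Delta^S)^{s/2}$, where $\Delta^S$ is the spherical Laplacian, and $|g|_s=\|Ag\|$. On $\HH$ this is equivalent to the norm of the Sobolev space $\mathrm H^s$. The densities in Assumption \ref{basic} with $|f^-|_s\le L$ form the class
$$\mathcal F=\{2\max(g,0):g\in\G\},\qquad \G=\{g\in\HH:\|g\|_1=1,\ |g|_s\le L\}.$$
We take $L>L_0:=\min\{|g|_s:g\in\HH,\ \|g\|_1=1\}$, and define
$$\RN(\hat f)=\sup_{f_\beta\in\mathcal F}\E\|\hat f-f_\beta\|^2,\qquad \RN=\inf_{\hat f}\RN(\hat f).$$
The infimum includes estimators that know $\mu$.

Theorem 4.1 of Gautier and Kitamura (2013) bounds the error of a trimmed series estimator in every $\mathrm L^q$ norm. For squared $\mathrm L^2$ loss it gives the rate $N^{-2s/(2s+2d-1)}$ if $f_X$ is bounded above and below and can be estimated fast enough. Otherwise a plug-in error and a trimming bias slow it down. Gautier and Le Pennec (2018) prove lower bounds over Besov balls, which do not reflect any decay of $f_X$. They attain these adaptively, up to logarithms, when $f_X$ is known and bounded below, and they treat other designs by plug-in. In the linear random coefficients model with one regressor, Holzmann and Meister (2020) find pointwise rates that depend on the tails of the regressor. Rates under vanishing designs in other models are given by Ga\"iffas (2005), Pensky (2013) and Antoniadis et al.\ (2014).

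Exact constants for quadratic loss go back to Pinsker (1980). See Efromovich (1996) for regression with a regular random design, and Cavalier and Tsybakov (2002) for inverse problems in sequence form. Pathak et al.\ (2024) characterize, within a factor of four, the minimax risk over an ellipsoid for a general random linear operator. To our knowledge no exact constant has been published for \eqref{model}, even for the uniform design.

This paper replaces the $\mathrm L^2$ bound of Gautier and Kitamura by asymptotic equalities. As a first step we find the order of $\RN$ for every design. We then show that $\RN$ is asymptotically twice a linear minimax risk, provided that the scarcity of data is not concentrated near a few points. This covers polynomial tails of any order when $d\ge3$. We compute $\lim N^{2s/(2s+2d-1)}\RN$ for every design; it is finite exactly when $1/f_X$ is integrable. We also compute the constant for Gaussian and similar tails, where the rate is logarithmic. No smoothness of $f_X$ is needed.

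Pinsker's theorem does not apply directly, for three reasons. The information operator does not commute with $A$, the noise variance depends on $f_\beta$ and can vanish, and $\G$ is not convex.

Section \ref{sec:est} describes the estimator, and Section \ref{sec:design} analyzes the role of the design. Section \ref{sec:exact} contains the main results and Section \ref{sec:disc} discusses their limits. Tools and proofs are collected in the Supplemental Appendix.

\section{A Short Description of the Estimator}\label{sec:est}
Let $z_i=2y_i-1$, $k_x(b)=\sgn(x'b)$ and $\K g(x)=\langle k_x,g\rangle$. On $\HH$ the operator $\K$ is twice the hemispherical transform. If $g=f_\beta^-$, then given $x_i$ the variable $z_i$ has mean $\K g(x_i)$ and variance $v_g(x_i)$, where
$$v_g=1-(\K g)^2 .$$
Assume $N\ge10$. Split the sample into blocks $I_1,I_2,I_3$ of sizes $N_0,N_1,N_0$, with $N_0=\lfloor N/\log N\rfloor$. The last block is used only in Section \ref{sec:adapt}.

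The first block gives the convex confidence set
$$\mathcal C=\Big\{\bar g\in\HH:\ |\bar g|_s\le L,\ \Big\|\frac1{N_0}\sum_{i\in I_1}(z_i-\K\bar g(x_i))k_{x_i}\Big\|\le N^{-1/4}\Big\},$$
which is replaced by $\{0\}$ if it is empty. Let $\tilde g$ minimize $|\cdot|_s$ over $\mathcal C$, and let $\hat v=\sup_{\bar g\in\mathcal C}\max(v_{\bar g},0)$. Next choose $w_i\in\HH$, $i\in I_2$, to minimize within $N^{-2}$ the convex criterion
\begin{equation}\label{crit}
\sup_{h\in\mathcal C-\tilde g}\Big\|h-\sum_{i\in I_2}w_i\,\K h(x_i)\Big\|^2+\sum_{i\in I_2}\|w_i\|^2\hat v(x_i).
\end{equation}
Let $\hat g$ be the projection of $\tilde g+\sum_{i\in I_2}w_i(z_i-\K\tilde g(x_i))$ on the ball $\{\|g\|\le L\}$. The estimator is
$$\hat f_\beta=2\max(\hat g,0).$$
It involves neither an estimate of $f_X$ nor a trimming level. The weights are minimax linear weights in the sense of Donoho (1994). Applying such weights to the residuals of a pilot is the idea that Hirshberg and Wager (2021) use for scalar functionals.

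\section{Analysis of the Design}\label{sec:design}
Two questions prepare the main results:
\begin{enumerate}
\item[(Q1)] What resolution does a given design allow?
\item[(Q2)] How small can the risk of a linear correction of the pilot be?
\end{enumerate}

Since $\K g$ is odd, observations at $x$ and $-x$ are equally informative. We therefore use the distance $\rho(x,y)=\arccos|x'y|$. Its open balls $B(x,r)$ are pairs of opposite caps. Define
$$D(T)=\int_\Sph\frac{d\sigma(x)}{\mu(B(x,1/T))},\qquad T_N=\sup\{T>0:T^{2s+d}D(T)\le N\}.$$
The function $D$ is nondecreasing and may be infinite. By Jensen's inequality, $D(T)\ge cT^{d-1}$. The next theorem answers (Q1).

\begin{thm}[Order of the risk]\label{order}
There are $c,C>0$, depending only on $(d,s,L)$, such that for every design and every $N\ge10$,
$$cT_N^{-2s}\le\RN\le\RN(\hat f_\beta)\le CT_N^{-2s}.$$
\end{thm}

For (Q2), consider weights $W(x_i)/N$ with $W\in\mathrm L^2(\mu;\HH)$. Their bias is described by
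$$B_Wh=h-\int W(x)\,\K h(x)\,d\mu(x),\qquad \eps(W)=\sup_{|h|_s\le1}\|B_Wh\|.$$
The linear minimax risk over $\{|h|_s^2\le M\}$ with noise variance $v$ is
$$\ell_N(M,v)=\inf_W\Big\{M\eps(W)^2+\frac1N\int\|W\|^2v\,d\mu\Big\}.$$
This is the value of a convex program. It is monotone in $(M,v)$ and homogeneous of degree one. Near $g\in\G$, the squared radius left for high frequency perturbations is $L^2-|g|_s^2$. This suggests the benchmark
$$\Lambda_N=\sup_{g\in\G}\ell_N\big(L^2-|g|_s^2,\ v_g\big).$$

\section{Asymptotically Minimax Estimation of $f_\beta$}\label{sec:exact}
We write $a_N\sim b_N$ if $a_N/b_N\to1$, and $a_N\asymp b_N$ if the ratio stays between two positive constants. The design is now fixed.

\subsection{A Pinsker theorem for degenerate designs}
Let $\pi_T$ be the probability measure with density $1/\{D(T)\mu(B(x,1/T))\}$. It shows which parts of the sphere produce the variance at resolution $T$. Its concentration is measured by the energy
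$$\mathcal E(T)=\iint\frac{d\pi_T(x)\,d\pi_T(y)}{T^{-1}+\rho(x,y)}\le T.$$

\begin{ass}\label{diffuse}
\textup{(i)} $D(2T)\le CD(T)<\infty$ for some $C$ and all $T$.

\textup{(ii)} $\mathcal E(T)=o(T^{\min(1,2s)})$ as $T\to\infty$.
\end{ass}

For $s\ge1/2$, part (ii) only asks that $\sup_x\pi_T(B(x,1/T))\to0$.

\begin{thm}[Exact risk]\label{main}
Under Assumption \ref{diffuse},
$$\RN\sim\RN(\hat f_\beta)\sim2\Lambda_N.$$
\end{thm}

Ignorance of the design thus costs nothing to first order. The factor $2$ appears because $f_\beta=g+|g|$, and the odd and even parts contribute equally to the error.

\begin{cor}[Polynomial tails]\label{poly}
Let $d\ge3$ and $\nu>0$. Suppose that $\tilde X$ has a density with $f_{\tilde X}(z)\ge c(1+|z|)^{-(d-1+\nu)}$ everywhere, and that the reverse inequality holds, with another constant, on some nonempty open cone. Then $\mathcal E(T)=O(\log T)$, Assumption \ref{diffuse} holds for all $s>0$, and
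$$\RN\sim\RN(\hat f_\beta)\sim2\Lambda_N\asymp
\begin{cases}
N^{-2s/(2s+2d-1)},&\nu<2,\\
(N/\log N)^{-2s/(2s+2d-1)},&\nu=2,\\
N^{-2s/(2s+2d-3+\nu)},&\nu>2.
\end{cases}$$
\end{cor}

This includes the multivariate Student law with $\nu$ degrees of freedom, and independent Student covariates whose degrees of freedom sum to $\nu$. For $\nu>1$, Corollary 4.1 of Gautier and Kitamura (2013) gives at best the squared error $N^{-2s/(\nu(2s+2d-1))}$. With $d=3$, $s=2$ and $\nu=5$ that is $N^{-4/45}$, while the minimax rate is $N^{-1/3}$.

\subsection{Explicit constants}
Let $r_f=(1+\K f^-)/2$ be the choice probability generated by $f$. Put
$$p=2d-1,\qquad\gamma=\frac{2s}{2s+p},\qquad c_{s,d}=\frac{2s^2}{(2\pi)^{d-2}(d-2)!\,|\Sph|\,p(p+s)(p+2s)}.$$

\begin{thm}[Pinsker constant for every design]\label{pinsker}
For every design,
\begin{equation}\label{const}
\lim_{N\to\infty}N^\gamma\RN=2\sup_{\substack{f\in\mathcal F\\|f^-|_s<L}}\Big(\frac{L^2-|f^-|_s^2}{1-\gamma}\Big)^{1-\gamma}\Big(\frac{c_{s,d}}\gamma\int_{H^+}\frac{r_f(1-r_f)}{f_X}\,d\sigma\Big)^\gamma,
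\end{equation}
where $0/0=0$. The limit is finite if and only if $\int_{H^+}f_X^{-1}d\sigma<\infty$, and in that case $\RN(\hat f_\beta)\sim\RN$.
\end{thm}

The singular part of $\mu$ has no effect on the limit. Note also that $\int_{H^+}(\mathbf n'x)^{-1}d\sigma=\infty$ and $\E(\mathbf n'X)^{-2}=1+\E|\tilde X|^2$. By the Cauchy--Schwarz inequality, the rate $N^{-\gamma}$ is therefore unattainable whenever $\tilde X$ has finite variance.

For thinner tails the constant is determined by the bias alone. Define
\begin{equation}\label{kappa}
\kappa=\sup_{\zeta\in\R^{d-2}}\ \sup_{0\ne\phi\in C_c^\infty(-1,1)}\frac{\int(\xi^2+|\zeta|^2)^{d/2}|\hat\phi(\xi)|^2d\xi}{\int(\xi^2+|\zeta|^2)^{s+d/2}|\hat\phi(\xi)|^2d\xi},
\end{equation}
where $\hat\phi$ is the Fourier transform and $\zeta=0$ if $d=2$. It is finite by Poincar\'e's inequality.

\begin{thm}[Thin tails]\label{thin}
Let $d\ge3$, or let $d=2$ and $s>1/2$. Suppose that $\tilde X$ has a positive continuous density with $-\log f_{\tilde X}(z)\sim\|z\|_*^\alpha$ as $|z|\to\infty$, for some norm $\|\cdot\|_*$ and some $\alpha>0$. Put $\delta_N=(\log N)^{-1/\alpha}\max_{|z|=1}\|z\|_*$. Then
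$$\RN\sim\RN(\hat f_\beta)\sim2\kappa\,(L^2-L_0^2)\,\delta_N^{2s}.$$
\end{thm}

For Gaussian covariates, $\delta_N^{-2}=2\lambda_{\min}\log N$, where $\lambda_{\min}$ is the smallest eigenvalue of their covariance matrix. If $d=2$ and $s=1$, then $\kappa=\pi^{-2}$, with extremal $1+\cos\pi t$. Also $L_0^2=6/\pi^3$, with a parabola on each half circle as extremal. One standard normal covariate thus gives
$$\RN\sim\frac{L^2-6/\pi^3}{\pi^2\log N}.$$

\subsection{Unknown smoothness and radius}\label{sec:adapt}
We combine linear aggregation (Nemirovski, 2000) with intersection of confidence intervals (Goldenshluger and Nemirovski, 1997). Let $\mathcal S$ consist of the multiples of $2^{-\lceil2\log_2\log N\rceil}$ in $(0,\log N]$. Compute $\hat g$ for every pair of tuning parameters in $\mathcal S^2$, and let $(e_l)$ be an orthonormal basis of the span of the results.

For each $e=e_l$ and $s'\in\mathcal S$, choose real numbers $c_i$, $i\in I_3$, that minimize
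$$\mathsf r_{s'}=\log N\Big\{\sup_{|h|_{s'}\le1}\Big|\langle h,e\rangle-\sum c_i\K h(x_i)\Big|+\Big(\sum c_i^2\Big)^{1/2}\Big\},$$
and form the interval $\sum c_iz_i\pm\mathsf r_{s'}$. Starting from $[-\log N,\log N]$, intersect these intervals in increasing order of $s'$. Let $\hat\theta_l$ be the midpoint of the last nonempty intersection. Put $\hat g^{\rm ad}=\sum_l\hat\theta_le_l$ and $\hat f^{\rm ad}_\beta=2\max(\hat g^{\rm ad},0)$. This estimator depends on the data only.

\begin{thm}[Exact adaptation]\label{adapt}
Suppose that Assumption \ref{diffuse}(i) holds and that $\mathcal E(T)=O(T^{1-c})$ for some $c>0$. Then Theorems \ref{main} and \ref{pinsker} hold with $\hat f_\beta^{\rm ad}$ in place of $\hat f_\beta$. In particular, $\RN(\hat f^{\rm ad}_\beta)\sim\RN$ for all $s>0$ and $L>L_0$ in the setting of Corollary \ref{poly}, and also whenever $\int_{H^+}f_X^{-1-\epsilon}d\sigma<\infty$ for some $\epsilon>0$.
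\end{thm}

\section{Discussion}\label{sec:disc}
\subsection{Loss and parameter space}
Our results concern $\mathrm L^2$ loss; we do not improve the bounds of Gautier and Kitamura for $q\ne2$. The lower bounds are for the class defined by Assumption \ref{basic}. The upper bounds apply to the subclass of densities supported in a hemisphere, but we do not claim that they are sharp there.

\subsection{Designs for which only the order is known}
A few small caps may produce a fixed share of the variance. This happens when $d=2$ and the tail is polynomial with $\nu>2$, or when $f_X$ has an isolated zero of high order. Theorem \ref{order} still gives the order of the risk, but we do not determine the constant. We also leave open exact adaptation under the conditions of Theorem \ref{thin}.

\section{Conclusion}
Weights computed from the observed covariates remove the plug-in error and the trimming bias of the series estimator. For the designs of Section \ref{sec:exact} they give an estimator that is minimax including the constant. The price is that a closed formula is replaced by convex programs, whose numerical performance remains to be studied.

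\clearpage
\appendix
\section{Supplemental Appendix}
The constants $c,C$ may change from line to line. For operators, $\|\cdot\|$ is the operator norm and $\preceq$ the semidefinite order. If $\Sigma=\sum_je_j\otimes e_j$, we write $\Sigma(b,b)=\sum_je_j(b)^2$; this function is monotone in $\Sigma$. We often use that $\K h$ is continuous and $\|\K h\|_\infty\le\|h\|_1\le|\Sph|^{1/2}\|h\|$.

\subsection{Tools on the Sphere}
The harmonics of degree $n$ form a space of dimension $d_n\sim2n^{d-2}/(d-2)!$. Its projection kernel $q_n$ satisfies $q_n(x,x)=d_n/|\Sph|$. For $n=2l+1$, the operators $A$ and $\K$ act on this space as multiplication by $a_n=(n(n+d-2))^{s/2}$ and
$$\lambda_n=(-1)^l\,2\pi^{d/2-1}\frac{\Gamma(n/2)}{\Gamma((n+d)/2)},\qquad|\lambda_n|\sim c_dn^{-d/2},\quad c_d=4(2\pi)^{d/2-1}$$
(Rubin, 1999; Gautier and Kitamura, 2013). Hence $|h|_r\asymp\|\K h\|_{\mathrm H^{r+d/2}}$ for $r\ge0$. Let $U$ be the isometry of $\HH$ with multipliers $\sgn\lambda_n$.

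The operator $(-\Delta^S)^{r/2}$ is pseudodifferential with principal symbol $|\xi|^r$ (Seeley, 1967). We use three standard facts, for $r\in\{0,s\}$.

\smallskip
(S1) For smooth even $\chi$ let $\M_\chi=\K^{-1}\chi\K$. Then
$$(-\Delta^S)^{r/2}\M_\chi(-\Delta^S)^{-r/2}-U\chi U$$
is compact on $\HH$, because commutation with $\chi$ lowers the order by one.

\smallskip
(S2) Write $[\phi]_r=\|(-\Delta)^{r/2}\phi\|_{\mathrm L^2(\R^{d-1})}$ and let $\theta>0$. Take finitely many smooth $\chi_j$ with $\sum\chi_j^2=1$, each supported in a chart where the metric is close enough to the Euclidean one. Comparing principal symbols and using G\aa rding's inequality, we get, for $u=\K h$,
$$\Big|c_d^2|h|_r^2-\sum_j[\chi_ju]_{r+d/2}^2\Big|\le\theta|h|_r^2+C\|u\|^2.$$

(S3) Fix a nonzero test function $\phi$ and a finite atlas. A \emph{bump of width $\delta$} is the odd extension of a translate of $\phi(\cdot/\delta)$ in one of the charts. For small $\delta$ and bumps $u_j$ with disjoint supports,
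$$\Big|\sum c_j\K^{-1}u_j\Big|_r^2\le C\delta^{-2r-1}\sum c_j^2,\qquad|\K^{-1}u_j|_r^2\asymp\delta^{-2r-1}.$$
This follows by scaling and by interpolation between integer Sobolev norms.

\smallskip
Let $P_T$ have multipliers $a(n/T)$, where $a$ is smooth, $0\le a\le1$, $a=1$ on $[0,1]$ and $a=0$ on $[2,\infty)$. The operator $\K^{-1}P_T$ spreads a small cap over a thin band. The next lemma bounds the overlap of two bands, in the manner of C\'ordoba (1977).

\begin{lem}\label{band}
Let $T\ge1$. For $j=1,2$, let $\phi_j$ be odd, bounded by $K$ and zero outside $B(x^j,K/T)$. Then $e_j=\K^{-1}P_T\phi_j$ satisfy
$$\int e_1^2e_2^2\,d\sigma\le\frac{C_KT^2}{T^{-1}+\rho(x^1,x^2)}.$$
\end{lem}
\begin{proof}
Put $t=x'b$. Laplace's formula reads $q_n(x,b)=d_n|\Sph|^{-1}\E\zeta^n$, where $\zeta=t+i\sqrt{1-t^2}\,\xi$ and $\xi$ is a coordinate of a uniform point of $\Sph^{d-2}$. The kernel of $\K^{-1}P_T$ on $\HH$ is thus $\E[\zeta\sum_lc_l(-\zeta^2)^l]$, with $c_l=a(n/T)d_n/(|\Sph||\lambda_n|)$ and $n=2l+1$.

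The $k$-th differences of $(c_l)$ are $O((1+l)^{3d/2-2-k})$, and $c_l=0$ for $l>T$. Summation by parts on smooth dyadic blocks gives
$$\Big|\sum_lc_l(-\zeta^2)^l\Big|\le C(T^{-1}+|1+\zeta^2|)^{1-3d/2}.$$
We have $|1+\zeta^2|=|\zeta-i||\zeta+i|\ge(|t|+1-|\xi|)/\sqrt2$ and $\mathbb P(1-|\xi|\le w)\le Cw^{d/2-1}$. So the kernel is bounded by $C(T^{-1}+|t|)^{-d}$, and
$$|e_j(b)|\le C_KT(1+T|b'x^j|)^{-d}.$$
The product of the squared majorants decreases along rays. Its integral over $\Sph$ is therefore at most $d$ times its integral over the unit ball. Using $b'x^1$ as a coordinate bounds the latter by $C_KT^3$. Using both $b'x^1$ and $b'x^2$ bounds it by $C_KT^2/\sin\rho(x^1,x^2)$.
\end{proof}

\subsection{Linear Estimators and Gaussian Priors}

\begin{lem}\label{recon}
There are $C,T_0$, depending only on $(d,s)$, with the following property. If $T\ge T_0$ and $V:=T^dD(T)<\infty$, there is a weight function $W_T$ with $\eps(W_T)\le CT^{-s}$ such that $\Sigma_T=\int W_T\otimes W_T\,d\mu$ satisfies
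$$\tr\Sigma_T\le CV,\qquad\|\Sigma_T\|\le CV\sqrt{\mathcal E(T)/T},\qquad\int\Sigma_T(b,b)^2d\sigma\le CV^2\mathcal E(T).$$
\end{lem}
\begin{proof}
Put $\bar s=s+d/2$. Partition $\Sph$ into pairs of opposite cells. One cell of each pair is to lie in a coordinate ball of radius $K/T$ of a fixed finite atlas, and these balls are to have bounded overlap. In each ball place a scaled copy of a fixed set of interior nodes that is unisolvent for polynomials of degree less than $\bar s$. Denote all the nodes by $x^j$, and put $\mu_j=\mu(B(x^j,2/T))$. Since $B(x,1/T)\subset B(x^j,2/T)$ for $x\in B(x^j,1/T)$,
\begin{equation}\label{mass}
T/\mu_j\le CV\pi_T(B(x^j,1/T)).
\end{equation}

For odd $u$, the number $\bar u_j=\mu_j^{-1}\int_{B(x^j,2/T)}\sgn(x'x^j)u(x)\,d\mu(x)$ is an average of values of $u$ within geodesic distance $2/T$ of $x^j$. Fix $K$ large. On polynomials these averages are then small perturbations of the evaluations at the nodes, whatever $\mu$ is. They therefore have a uniformly bounded dual basis in each ball. Restrict its elements to the cell and extend them oddly, to get functions $\phi_j$.

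As $\bar s>(d-1)/2$, Sobolev's embedding and the Bramble--Hilbert lemma (Dupont and Scott, 1980) apply. On the unit ball they bound the uniform distance from $u$ to the polynomials by a constant times the $\mathrm H^{\bar s}$ seminorm of $u$. Scaling and summing over the balls gives
$$\Big\|u-\sum_j\bar u_j\phi_j\Big\|\le CT^{-\bar s}\|u\|_{\mathrm H^{\bar s}}.$$
Set $e_j=\K^{-1}P_T\phi_j$ and
$$W_T(x)=\sum_j\mu_j^{-1}\I\{x\in B(x^j,2/T)\}\sgn(x'x^j)\,e_j.$$
With $u=\K h$ we have $B_{W_T}h=h-P_Th+\K^{-1}P_T(u-\sum\bar u_j\phi_j)$. Since $\|\K^{-1}P_T\|\le CT^{d/2}$, the bias bound follows.

Bounded overlap gives $\Sigma_T\preceq C\sum\mu_j^{-1}e_j\otimes e_j$ and $\|\sum c_je_j\|^2\le CT\sum c_j^2$. The trace bound now follows from \eqref{mass}. For the norm bound use also $\pi_T(B(x,1/T))^2\le3\mathcal E(T)/T$. For the last bound expand the square and use \eqref{mass} and Lemma \ref{band}.
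\end{proof}

From now on $\Omega$ is the covariance of a centered Gaussian vector $h$ in a finite dimensional subspace of $\HH\cap\mathrm H^s$, and $A\Omega A$ is the covariance of $Ah$. For a continuous even function $v\ge0$ let
$$\B_N(\Omega,v)=\inf_W\Big\{\E\|B_Wh\|^2+\frac1N\int\|W\|^2v\,d\mu\Big\}\le\ell_N(\E|h|_s^2,v).$$
Call $v$ \emph{admissible} if $\K h=0$ on $\{v<\tau\}$ for some $\tau>0$. In that case define, on the range of $\Omega$,
$$\langle Je,e\rangle=\int\frac{(\K e)^2}v\,d\mu,\qquad\Pi(\Omega,v)=(\Omega^{-1}+NJ)^{-1}.$$
Part (iii) below is the usual duality behind Pinsker's theorem; compare Pathak et al.\ (2024).

\begin{lem}\label{gauss}
Let $v$ be admissible and $\Pi=\Pi(\Omega,v)$.

\textup{(i)} $\Pi\preceq B_W\Omega B_W^*+N^{-1}\int W\otimes W\,v\,d\mu$ for every $W$, and $\B_N(\Omega,v)=\tr\Pi$.

\textup{(ii)} Deleting $m$ terms from the spectral decomposition of $A\Omega A$ lowers $\tr\Pi$ by at most $m\|\Pi\|$.

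\textup{(iii)} If $v>0$, then $\ell_N(M,v)=\sup\{\B_N(\Omega,v):\E|h|_s^2\le M\}$.
\end{lem}
\begin{proof}
$\Pi$ is the posterior covariance of $h$ when the measure $\K h\,d\mu$ is observed in Gaussian white noise of intensity $v\,d\mu/N$. The posterior mean is linear and has the smallest error covariance, which proves (i). Revealing the $m$ deleted coordinates lowers $\Pi$ by an operator of rank at most $m$ lying between $0$ and $\Pi$. This proves (ii).

For (iii), $M\eps(W)^2$ is the supremum of $\tr(A^{-1}B_W^*B_WA^{-1}\Xi)$ over $\{\Xi\succeq0:\tr\Xi\le M\}$. This set is weak-star compact, and the function is weak-star continuous because $A^{-1}$ is compact. The objective is affine in $\Xi$, and convex and continuous in $W$. By Sion (1958) the infimum and supremum may be exchanged. Only weights with $\int\|W\|^2v\,d\mu\le NM$ matter, and for these $\|B_W\|$ is bounded. The infimum over $W$ is thus continuous in trace norm, so $\Xi=A\Omega A$ may be taken of finite rank.
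\end{proof}

\subsection{An Upper Bound}
Let $\Lambda_N^\eta=\sup_{g\in\G}\ell_N(L^2-|g|_s^2+\eta,\,v_g+\eta)$. Since $2\max(g,0)=g+|g|$, and odd and even functions are orthogonal, $\|\hat f_\beta-f_\beta\|^2\le2\|\hat g-g\|^2$.

\begin{prop}\label{upper}
\textup{(i)} For every design, $\sup_\G\E\|\hat g-g\|^2\le C\ell_N(1,1)+CN^{-2}$, with $C=C(d,s,L)$.

\textup{(ii)} If the support of $\mu$ is $H^+$, then for each $\eta>0$,
$$\sup_\G\E\|\hat g-g\|^2\le\Lambda_N^\eta+O(N^{-2}).$$
This remains true if $\hat g$ is computed with $s_N\le s$ and $L_N\ge L$ such that $s-s_N=o(1/\log N)$ and $L_N\to L$.
\end{prop}
\begin{proof}
Let $J_0=\int k_x\otimes k_x\,d\mu$ and let $\hat J_0$ be its empirical version on $I_1$. We use Hoeffding's inequality in Hilbert space (Pinelis, 1994): a mean of $N_0$ independent centered vectors of norm at most $K$ has norm above $t$ with probability at most $2e^{-N_0t^2/(2K^2)}$. Outside an event of probability $O(N^{-2})$ we thus have $g\in\mathcal C$ and $\|\hat J_0-J_0\|\le N^{-1/4}$. The loss is bounded, so we may condition on a first block with these properties. Given also the $x_i$, $i\in I_2$, the risk is at most \eqref{crit}.

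Let $\delta$ be the $\mathrm L^2$ diameter of $\mathcal C$. Since $\tilde g$ is the element of least norm in a convex set, every $h\in\mathcal C-\tilde g$ satisfies
$$|h|_{s_N}^2\le\hat M:=L_N^2-|\tilde g|_{s_N}^2,\qquad\|h\|\le\delta.$$
We evaluate \eqref{crit} at the infeasible weights $W(x_i)/N_1$. Put
$$\Delta=\frac1{N_1}\sum_{i\in I_2}W(x_i)\otimes k_{x_i}-\int W(x)\otimes k_x\,d\mu(x).$$
The first norm in \eqref{crit} is then at most $\|B_Wh\|+\delta\|\Delta\|$. Because $\|k_x\|^2=|\Sph|$, computing the Hilbert--Schmidt norm gives
\begin{equation}\label{HS}
\E\|\Delta\|^2\le\frac{|\Sph|}{N_1}\int\|W\|^2d\mu.
\end{equation}
With $(s_N,L_N)=(s,L)$, $\delta\le2L$ and $\hat v\le1$, this proves (i).

In (ii), $J_0$ is injective on $\HH$. Differences $e$ of elements of $\mathcal C$ satisfy $\|J_0e\|\le CN^{-1/4}$ and lie in the compact set $\{|e|_{s/2}\le2L+2\}$. Hence $\delta=o(1)$. Here and below, $o(1)$ is uniform in $g$ and in the first block. The orthogonal projection $Q$ on degrees at most $N^{4/s}$ satisfies
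$$|Qe|_s\le(1+o(1))|e|_{s_N},\qquad\|e-Qe\|\le N^{-2}|e|_{s_N}.$$
Let $g^*=Q\tilde g/\|Q\tilde g\|_1$ if this belongs to $\G$, and $g^*=g$ otherwise. In both cases $\|g^*-g\|=o(1)$ and $|g^*|_s\le|\tilde g|_{s_N}+o(1)$. Therefore
$$\hat M\le L^2-|g^*|_s^2+o(1),\qquad\hat v\le v_{g^*}+o(1).$$
Let $W$ attain $\ell_N(L^2-|g^*|_s^2+\eta,v_{g^*}+\eta)$ within $N^{-2}$. Then $\int\|W\|^2d\mu=O(N)$, so $\|B_W\|=O(N^{1/2})$ and
$$\|B_Wh\|\le(1+o(1))\hat M^{1/2}\eps(W)+O(N^{-3/2}).$$
By \eqref{HS}, the expected value of \eqref{crit} is at most
$$(\hat M+o(1))\eps(W)^2+\frac1{N_1}\int\|W\|^2(\hat v+o(1))\,d\mu+O(N^{-2}).$$
Since $N_1\sim N$, (ii) follows.
\end{proof}

\subsection{A Lower Bound}
The next result turns a Gaussian prior into a lower bound over the nonconvex set $\G$. Its third step adapts the proof of van Trees' inequality (see Gill and Levit, 1995) to obtain a bound in probability. The design may be any probability measure on $\Sph$.

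\begin{prop}\label{lower}
Fix $g_0\in\G$ and $\tau>0$, and put $v=v_{g_0}$. Consider a sequence of triples $(N,\mu,\Omega)$ with $\Omega\ne0$ and $\K h=0$ on $\{v<\tau\}$. Write $\Pi=\Pi(\Omega,v)$ and $\B=\tr\Pi$. If, along the sequence,
\begin{equation}\label{c1}
\limsup\E|h|_s^2<L^2-|g_0|_s^2,\qquad\|A\Omega A\|\to0,\qquad\|\Pi\|=o(\B),
\end{equation}
then $\RN\ge(1-o(1))\B$. If in addition
\begin{equation}\label{c2}
\int\min\{\Pi(b,b),\Pi(b,b)^2\}\,d\sigma=o(\B),
\end{equation}
then $\RN\ge(2-o(1))\B$.
\end{prop}
\begin{proof}
\emph{Step 1: reductions.} We may pass to subsequences, and we may make changes that alter $\Pi$, in the semidefinite order, by a factor arbitrarily close to one.

Under \eqref{c2}, assume that $\Pi(b,b)d\sigma/\B$ converges weakly to a measure $\varpi$. Choose a linear form whose zero set is $\varpi$-null. Approximate $g_0$ in $|\cdot|_s$ by an odd polynomial, add a small multiple of the form, and normalize in $\mathrm L^1$. For all but countably many multiples, the zero set of the result is null for $\varpi+\sigma$. The variance changes on $\{v\ge\tau\}$ by a factor close to one. After replacing $g_0$ by this polynomial and halving $\tau$, \eqref{c2} gives
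\begin{equation}\label{flat}
\int\Pi(b,b)\,\I\{\Pi(b,b)>\theta g_0(b)^2\}\,d\sigma=o(\B)\quad\text{for every }\theta>0.
\end{equation}

In both cases, replace $\Omega$ by $(\Omega^{-1}+\eta NJ)^{-1}$ for a small fixed $\eta$. The new $\Pi$ lies between $\Pi/(1+\eta)$ and $\Pi$, and now
\begin{equation}\label{comp}
\Omega\preceq C\Pi,\qquad NJ\preceq C\Omega^{-1}.
\end{equation}
Also $\B\le\E\|h\|^2=\tr(A^{-2}A\Omega A)\to0$, by \eqref{c1} and compactness of $A^{-2}$.

\emph{Step 2: the constraint $\|g\|_1=1$.} The lower median of $\|tg_0+h\|_1$ is continuous in $t\ge0$ and equals $t+o(1)$. Choose $t\to1$ so that it equals one. The sets $\{\|tg_0+h\|_1\le1\}$ and $\{\|tg_0+h\|_1\ge1\}$ both have probability at least $1/2$. By Gaussian concentration, $h$ is within distance $O_p(1)$ of each in the norm $\|\Omega^{-1/2}\cdot\|$. By continuity, the same holds for their intersection. There is thus a measurable $\tilde h=\tilde h(h)$ in the range of $\Omega$ with
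$$\|tg_0+\tilde h\|_1=1,\qquad\|\Omega^{-1/2}(\tilde h-h)\|=O_p(1).$$
Consequently $|\tilde h-h|_s=o_p(1)$ and $\|\tilde h-h\|=o_p(\B^{1/2})$. The variances of $|h|_s^2$ and $\langle Ag_0,Ah\rangle$ are $O(\|A\Omega A\|)$. Hence $g:=tg_0+\tilde h$ belongs to $\G$ with probability tending to one.

\emph{Step 3: the Gaussian prior.} Put $\delta=\B^{1/4}$, so that $\|h\|=o_p(\delta)$. For $\|h\|\le\delta$, let $P_h$ be the law of the sample when the regression function of $z_i$ is $R=\K(tg_0+h)$. This is well defined. Indeed $1-R^2=(1+o(1))v$ uniformly on $\{v\ge\tau\}$, and $R=\K g\in[-1,1]$ elsewhere. In this step, expectations are taken under the prior and $P_h$, restricted to $\|h\|\le\delta$.

The joint score in $h$ is $S=-\Omega^{-1}h+\sum_i\xi_i$. Here $\xi_i=z_i\bar k_{x_i}/(1+z_iR(x_i))$, and $\bar k_x$ is the projection of $k_x$ on the range of $\Omega$, which vanishes on $\{v<\tau\}$. Given $h$, the $\xi_i$ are independent, centered and bounded, with covariance $\preceq(1+o(1))J$. Put $e=-\Pi\Omega^{-1}h$ and expand
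$$\|\Pi S\|^2=\|e\|^2+2\sum_i\langle e,\Pi\xi_i\rangle+\sum_i\|\Pi\xi_i\|^2+\sum_{i\ne j}\langle\Pi\xi_i,\Pi\xi_j\rangle.$$
We have $\Pi\Omega^{-1}\Pi+N\Pi J\Pi=\Pi$. Under the unrestricted prior, the first term has mean $\tr(\Pi\Omega^{-1}\Pi)$ and variance at most $2\|\Pi\|\B$. Given $h$, the other terms have total mean at most $(1+o(1))\tr(N\Pi J\Pi)$ and variance at most $C\|\Pi\|(\|e\|^2+\B)$. It follows that $\E(\|\Pi S\|^2-\B)_+=o(\B)$, and so
\begin{equation}\label{score}
\E(\|\Pi S\|-\B^{1/2})_+=o(\B^{1/2}).
\end{equation}

Let $\hat h$ be any estimator. We may project it on the range of $\Omega$. Fix a small $\epsilon>0$ and let
$$\varphi=\varphi_1(\|h-\hat h\|/\B^{1/2})\,\varphi_2(\|h\|/\delta).$$
The functions $\varphi_1,\varphi_2$ are smooth with values in $[0,1]$. They equal one on $[0,1-2\epsilon]$ and $[0,1/2]$, and vanish beyond $1-\epsilon$ and $1$, respectively. Integration by parts in $h$ gives
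$$\B\,\E\varphi+\E\langle\Pi(h-\hat h),\nabla\varphi\rangle=-\E[\varphi\langle h-\hat h,\Pi S\rangle].$$
The second term on the left is $O(\|\Pi\|)$. By \eqref{score} the right side is at most $(1-\epsilon)\B\,\E\varphi+o(\B)$. Hence $\E\varphi\to0$, and the event $\mathcal A=\{\|\hat h-h\|\le(1-2\epsilon)\B^{1/2}\}$ has probability tending to zero.

\emph{Step 4: transfer to $\G$.} Suppose that $\|h\|\le\delta/2$ and $\|\Omega^{-1/2}(\tilde h-h)\|\le K$. By \eqref{comp},
$$\int\Big(\frac{dP_{\tilde h}}{dP_h}\Big)^2dP_h=\Big(1+\int\frac{(\K(\tilde h-h))^2}{1-R^2}\,d\mu\Big)^N\le e^{CK^2}.$$
Apply the Cauchy--Schwarz inequality, pass to the limit, and let $K\to\infty$. The probability of $\mathcal A$ then also tends to zero when the data are drawn from $P_{\tilde h}$. So for any estimator $\check g$, with probability tending to one, $g\in\G$ and $\|\check g-g\|\ge(1-3\epsilon)\B^{1/2}$. Taking $\check g=\hat f^-$ proves the first assertion.

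\emph{Step 5: the factor two.} Let $\check g$ instead be the odd function equal to $\hat f/2$ on $\{g_0>0\}$. On that set $f=2g+2\max(-g,0)$, and $\max(-g,0)\le(|h|-|g_0|/2)_++|\tilde h-h|$. Therefore
$$\|\hat f-f\|\ge\sqrt2\,\|\check g-g\|-2\|(|h|-|g_0|/2)_+\|-2\|\tilde h-h\|.$$
The Gaussian fourth moment, \eqref{comp} and \eqref{flat} give
$$\E\|(|h|-|g_0|/2)_+\|^2\le\int\Omega(b,b)\min\Big\{1,\frac{12\,\Omega(b,b)}{g_0(b)^2}\Big\}d\sigma=o(\B).$$
The second assertion follows.
\end{proof}

\subsection{Proofs of the Main Results}
Write $\psi=T_N^{-2s}$. Since $D(T)=|\Sph|$ for $T\le1/2$ and $D(T)\ge cT^{d-1}$, we have $cN^{-\gamma}\le\psi\le C$.

\begin{proof}[\textbf{Proof of Theorem \ref{order}}]
Using $W_{T_N/2}$, or $W=0$ if $T_N<2T_0$, we get $\ell_N(1,1)\le C\psi$. Proposition \ref{upper}(i) gives the upper bound.

For the lower bound fix $g_0\in\G$ with $|g_0|_s<L$. The odd continuous function $\K g_0$ has a zero, so $v_{g_0}\ge1/2$ on some $B(x^0,2r_0)$. Let $T$ be the larger of $2T_N$ and a large constant. Then $T\asymp T_N$ and $T^{2s+d}D(T)>N$. The risk is unchanged when $\mu$ is rotated, and finitely many rotations of $B(x^0,r_0)$ cover $\Sph$. We may thus assume that $B(x^0,r_0)$ contributes at least $cD(T)$ to the integral defining $D(T)$.

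Take a maximal $1/(4T)$-separated set $\{x^j\}$ in $B(x^0,r_0)$. The balls $B(x^j,1/(8T))$ are disjoint, and their masses $\mu_j$ satisfy
$$\sum_j\mu_j^{-1}\ge cT^{d-1}D(T)\ge cNT^{-2s-1}.$$
Choose $t_j\ge0$ with $N\mu_jt_j^2\le1$ and $\sum t_j^2=cT^{-2s-1}$. In the $j$-th ball place $m$ disjoint bumps $u_{jl}$ of height one and width $c/(mT)$. With independent standard normal $\xi_{jl}$, let
$$h=m^{-s-2}\sum_{j,l}t_j\xi_{jl}\,\K^{-1}u_{jl}.$$
By (S3),
$$\E|h|_s^2\le Cm^{-2},\qquad\tr\Omega\asymp m^{-2s-2}\psi,\qquad\|\Omega\|\le Cm^{-1}\tr\Omega.$$
The information matrix for $(\xi_{jl})$ is diagonal with entries at most $2$, so $\Omega/3\preceq\Pi\preceq\Omega$. Thus \eqref{c1} holds along any sequence with $m\to\infty$. Hence there is one $m$ for which $\RN\ge\frac12\tr\Pi$ for all $N$ and $\mu$; otherwise some such sequence would contradict Proposition \ref{lower}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
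Assumption \ref{diffuse}(i) implies that $\mu$ has support $H^+$ and that $T_N\to\infty$. For fixed $K\ge2$ and $T=KT_N$, it also gives $T^dD(T)/N\le C_K\psi$. By Lemma \ref{gauss}(i),
$$\Pi\preceq B_{W_T}\Omega B_{W_T}^*+2\Sigma_T/N$$
whenever $v\le2$ is admissible. If $\E|h|_s^2\le L^2$, the first term has trace at most $CK^{-2s}\psi$. Apply Lemma \ref{recon} and Assumption \ref{diffuse}(ii) to the second term, and then let $K\to\infty$. Uniformly over such $(\Omega,v)$,
\begin{equation}\label{deloc}
\|\Pi\|+\int\min\{\Pi(b,b),\Pi(b,b)^2\}\,d\sigma=o(\psi).
\end{equation}
Fix $\theta\in(0,1/2)$. The weights $W_{T_N/K}$ and $W_{KT_N}$, with $K$ large, show respectively that for some $\tau\in(0,1)$ and all large $N$,
\begin{equation}\label{small}
\ell_N(3\tau,2)\le\theta^2\psi,\qquad\ell_N(L^2,3\tau)\le\theta^2\psi.
\end{equation}
Put $\eta=\theta\tau$. We claim that for large $N$, with $C$ independent of $\theta$,
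\begin{equation}\label{claim}
\Lambda_N^\eta\le\min(\Lambda_N,\RN/2)+C\theta\psi.
\end{equation}
This implies the theorem, because $\Lambda_N\le\Lambda_N^\eta$ and $c\psi\le\RN\le\RN(\hat f_\beta)\le2\Lambda_N^\eta+o(\psi)$.

It suffices to prove \eqref{claim} along a further subsequence of any subsequence. By compactness we may assume that near maximizers in $\Lambda_N^\eta$ converge in $\mathrm L^2$ to some $g_0\in\G$. Put $M=L^2-|g_0|_s^2$ and $v=v_{g_0}$. The norm $|\cdot|_s$ is lower semicontinuous and the variances converge uniformly, so
$$\Lambda_N^\eta\le\ell_N(M+2\eta,v+2\eta)+o(\psi).$$
If $M\le\tau$, then \eqref{small} gives the claim. Otherwise $2\eta\le2\theta M$. Homogeneity and Lemma \ref{gauss}(iii) then provide $\Omega$ with
$$\E|h|_s^2\le(1-\theta)M,\qquad\Lambda_N^\eta\le\B_N(\Omega,v+2\eta)+C\theta\psi.$$
Delete the $m_N$ largest eigenvalues of $A\Omega A$, where $m_N\to\infty$ slowly. By Lemma \ref{gauss}(ii) and \eqref{deloc} this costs $o(\psi)$. We may therefore assume that $\|A\Omega A\|\to0$.

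It remains to move the prior away from the zeros of $v$. Take a smooth even $\chi$ with $0\le\chi\le1$, $\chi=0$ on $\{v\le\tau\}$ and $\chi=1$ on $\{v\ge2\tau\}$. Let $h_1=\M_\chi h$ and $h_2=\M_{1-\chi}h$, with covariances $\Omega_1,\Omega_2$. A compact operator maps $Ah$ to a vector that tends to zero in mean square. So (S1) gives
$$\E|h_j|_s^2\le(1-\theta)M+o(1),\qquad\|A\Omega_jA\|\to0.$$
For $W=\chi W_1+(1-\chi)W_2$ we have $B_Wh=B_{W_1}h_1+B_{W_2}h_2$. Also $\chi^2(v+2\eta)\le(1+2\theta)v$ and $(1-\chi)^2(v+2\eta)\le3\tau$. Minkowski's inequality and \eqref{small} yield
$$\B_N(\Omega,v+2\eta)^{1/2}\le\{(1+2\theta)\B_N(\Omega_1,v)\}^{1/2}+\theta\psi^{1/2}.$$
Since $\B_N(\Omega_1,v)\le\Lambda_N\le C\psi$, we obtain $\Lambda_N^\eta\le\B_N(\Omega_1,v)+C\theta\psi$. This gives \eqref{claim} for those $N$ with $\B_N(\Omega_1,v)\le\theta\psi$. Along the remaining $N$, \eqref{deloc} completes the verification of \eqref{c1} and \eqref{c2}. Proposition \ref{lower} gives $\RN\ge(2-o(1))\B_N(\Omega_1,v)$, and \eqref{claim} follows again.
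\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{poly}}]
With $t=\mathbf n'x$ we have $f_X(x)=t^{-d}f_{\tilde X}(\tilde x)\ge ct^{\nu-1}$ on $H^+$. Thus
$$\mu(B(x,1/T))^{-1}\le CT^{d-1}(|t|+1/T)^{1-\nu}.$$
The reverse bound holds for $2/T<t<1/2$ and directions in a smaller cone. Hence $D(T)/T^{d-1}$ is of order $1$, $\log T$ or $T^{\nu-2}$ in the three cases. This gives Assumption \ref{diffuse}(i) and the order of $T_N$. Integrating first in $t$, we get $\pi_T(B(x,r))\le Cr^{d-2}$. As $d\ge3$, it follows that $\mathcal E(T)=O(\log T)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{pinsker}}]
Let $V(\eps,v)=\inf\{\int\|W\|^2v\,d\mu:\eps(W)\le\eps\}$, so that $\ell_N(M,v)=\inf_\eps\{M\eps^2+V(\eps,v)/N\}$. With sums over odd $n$, define
$$G_x=\sum_n\frac{(1-\eps a_n)_+}{\lambda_n}q_n(x,\cdot),\qquad\Theta_\eps=\|G_x\|^2=\sum_n\frac{(1-\eps a_n)_+^2d_n}{\lambda_n^2|\Sph|}.$$
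Since $\int_0^1(1-t^s)^2t^{p-1}dt=2s^2/\{p(p+s)(p+2s)\}$, a Riemann sum gives $16\Theta_\eps\sim c_{s,d}\,\eps^{-p/s}$ as $\eps\to0$. Recall that $v_{f^-}=4r_f(1-r_f)$, and note that
\begin{equation}\label{opt}
\inf_{\eps>0}\{M\eps^2+K\eps^{-p/s}\}=\Big(\frac M{1-\gamma}\Big)^{1-\gamma}\Big(\frac K\gamma\Big)^\gamma.
\end{equation}
Let $\mathcal N$ be a $\sigma$-null set that contains the equator and carries the singular part of $\mu$.

\emph{Upper bound.} Suppose that $1/f_X$ is integrable on $H^+$. Take $W(x)=2G_x/f_X(x)$ off $\mathcal N$ and $W=0$ on $\mathcal N$. Then $B_W$ has multipliers $\min(1,\eps a_n)$, so
$$V(\eps,v)\le4\Theta_\eps\int_{H^+}\frac v{f_X}\,d\sigma.$$
Apply \eqref{opt} to $\Lambda_N^\eta$, use Proposition \ref{upper}(ii), and let $\eta\to0$. This bounds $\limsup N^\gamma\RN(\hat f_\beta)$ by the right side of \eqref{const}, which is finite.

\emph{Lower bound for linear weights.} We show, for every design, that
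\begin{equation}\label{szego}
\liminf_{\eps\to0}\frac{V(\eps,v)}{\Theta_\eps}\ge4\int_{H^+}\frac v{f_X}\,d\sigma.
\end{equation}
Let $\phi$ be smooth, even and compactly supported in $\{v>0\}$. Let $e$ run through an orthonormal basis of odd harmonics, write $n$ for its degree, and put $h_e=\M_\phi e$. If $\eps(W)\le\eps$, then
$$\|h_e\|^2-\eps|h_e|_s\|h_e\|\le\lambda_n\int\langle W(x),h_e\rangle\phi(x)e(x)\,d\mu(x).$$
By (S1), both $\|h_e\|$ and $|h_e|_s/a_n$ equal $\|\phi e\|+o(1)$ as $n\to\infty$. Multiply by $(1-\eps a_n)_+\lambda_n^{-2}$ and sum over $e$. The addition formula gives
\begin{equation}\label{test}
\Big(\int_\Sph\phi^2d\sigma+o(1)\Big)\Theta_\eps\le\int\phi(x)\langle W(x),\M_\phi G_x\rangle\,d\mu(x).
\end{equation}

Expand $UG_x$ in the orthonormal Gegenbauer polynomials $p_n(x'\cdot)$. Its coefficients $c_n\ge0$ satisfy $\sum c_nc_{n+2}\sim\sum c_n^2=\Theta_\eps$. The recurrence $tp_n=(\frac12+o(1))p_{n+1}+(\frac12+o(1))p_{n-1}$ then gives $\int(x'b)^2UG_x(b)^2d\sigma(b)\sim\Theta_\eps$. So $(UG_x)^2/\Theta_\eps$ concentrates at $\pm x$. The share of any fixed degree in $\Theta_\eps$ tends to zero, and (S1) yields $\|\M_\phi G_x\|=(|\phi(x)|+o(1))\Theta_\eps^{1/2}$ uniformly in $x$. By the Cauchy--Schwarz inequality in \eqref{test},
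$$\liminf_{\eps\to0}\frac{V(\eps,v)}{\Theta_\eps}\ge\frac{4(\int_{H^+}\phi^2d\sigma)^2}{\int\phi^4v^{-1}d\mu}.$$
Choose $\phi$, supported in $\{v>\tau\}$, to approximate in $\mathrm L^4(\mu+\sigma)$ the even extension of $(v/f_X)^{1/2}\I\{v>\tau,\,f_X>\tau,\,x\notin\mathcal N\}$. Letting $\tau\to0$ proves \eqref{szego}.

\emph{Lower bound for all estimators.} Let $\mu_\eta$ be the mixture of $\mu$ and the uniform law on $H^+$, with weights $1-\eta$ and $\eta$. For this design, $D(T)\asymp T^{d-1}$ for $T\ge1$ and $\pi_T$ has a bounded density. So Assumption \ref{diffuse} holds. Theorem \ref{main}, \eqref{szego} and \eqref{opt} give the lower bound in \eqref{const} for $\mu_\eta$.

From $N'=\lceil N/(1-2\eta)\rceil$ observations with design $\mu_\eta$, retain each with probability $(1-\eta)d\mu/d\mu_\eta$. With probability $1-O(e^{-cN})$ this leaves at least $N$ observations with design $\mu$. Thus the minimax risk for $(N',\mu_\eta)$ is at most $\RN+O(e^{-cN})$. The density of $\mu_\eta$ is at most $f_X+C\eta$. Letting $\eta\to0$ for each fixed $f$ gives the lower bound for $\mu$, by monotone convergence.

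Finally, fix $g_0\in\G$ with $|g_0|_s<L$. Finitely many rotations of $g_0$ have variances whose sum is bounded below on $\Sph$. The supremum in \eqref{const} is therefore infinite if $1/f_X$ is not integrable.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thin}}]
Put $\bar s=s+d/2$ and fix a small $\theta>0$. In expressions $C\theta$, the constant does not depend on $\theta$. Near the equator we use charts $(t,y)$ with $t=\mathbf n'x$.

\emph{Upper bound.} There is $C_\theta$ such that, for all $\zeta$ and all $\phi\in\mathrm H^{\bar s}(\R)$,
$$\int(\xi^2+|\zeta|^2)^{d/2}|\hat\phi|^2\le(\kappa+\theta)\int(\xi^2+|\zeta|^2)^{\bar s}|\hat\phi|^2+C_\theta\int_{|t|>1}|\phi|^2.$$
Otherwise there are $(\zeta_j,\phi_j)$ for which the first integral equals one, the second is at most $1/(\kappa+\theta)$, and the third tends to zero. Then $\zeta_j$ is bounded, and $\phi_j$ is bounded in $\mathrm H^{\bar s}$ by Poincar\'e's inequality. By Rellich's theorem a subsequence converges in $\mathrm L^2(\R)$, hence in $\mathrm H^{d/2}$. The limit is supported in $[-1,1]$, and its quotient in \eqref{kappa} is at least $\kappa+\theta$. Dilating and mollifying it contradicts the definition of $\kappa$.

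Taking Fourier transforms in $y$ and rescaling, we get on $\R^{d-1}$
$$[u]_{d/2}^2\le(\kappa+\theta)\delta^{2s}[u]_{\bar s}^2+C_\theta\delta^{-d}\int_{|t|>\delta}u^2.$$
Apply this to each $\chi_j\K h$ in (S2), with $\delta=(1+\theta)\delta_N$. In charts away from the equator, extend the last integral to the whole chart. The remainder in (S2) is absorbed, since $\|\K h\|^2\le\int_{|\mathbf n'x|>\delta}(\K h)^2d\sigma+C\delta\|h\|^2$. On $\{\mathbf n'x>\delta\}$ we have $\|\tilde x\|_*^\alpha\le(1+\theta)^{-\alpha}\log N$, so $f_X\ge N^{-1+2c}$ there for some $c>0$. For large $N$ it follows that
$$\|h\|^2\le\eps^2|h|_s^2+K\langle J_0h,h\rangle,\qquad\eps^2=(\kappa+C\theta)\delta_N^{2s},\quad K=N^{1-c}.$$
Thus $G=(\eps^2A^2+KJ_0)^{-1}$ has norm at most one. Let $Q$ project on degrees at most $N^{c/(2d)}$, and put $W(x)=KQGk_x$. Then
$$B_Wh=h-Qh+\eps\,QG^{1/2}(\eps G^{1/2}A)Ah,\qquad\int W\otimes W\,d\mu\preceq KQ.$$
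Since $\|\eps G^{1/2}A\|\le1$, we have $\eps(W)\le(1+o(1))\eps$. The variance term is $O(N^{-c/2})$. Hence $\Lambda_N^\theta\le(L^2-L_0^2+\theta)(\kappa+C\theta)\delta_N^{2s}$, and Proposition \ref{upper}(ii) gives the upper bound.

\emph{Lower bound.} Let $z_*$ maximize $\|z\|_*$ over $|z|=1$, and put $x_*=(0,z_*')'$ and $\delta=(1-\theta)\delta_N$. There is a real $\phi\in C_c^\infty((-1,1)\times\R^{d-2})$ with $[\phi]_{d/2}^2\ge(\kappa-\theta)[\phi]_{\bar s}^2>0$. To get it, multiply a near maximizer in \eqref{kappa} by $e^{i\zeta'y}$ and a wide cutoff in $y$, and take the real or imaginary part.

Consider bumps $u_j$ of shape $\phi$ and width $\delta$, centered on the equator in a small fixed neighborhood of $x_*$. On their supports $\|\tilde x\|_*^\alpha\ge(1+2c)\log N$ for some $c>0$. Their union thus has $\mu$-mass at most $N^{-1-c}$. Use (S2) with a partition that has a single nonzero member near each of $\pm x_*$. It gives
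\begin{equation}\label{ratio}
\|\K^{-1}u_j\|^2\ge(\kappa-C\theta)\delta_N^{2s}|\K^{-1}u_j|_s^2.
\end{equation}
Take a polynomial $g_0\in\G$ with $|g_0|_s^2<L_0^2+\theta$, and put $M=L^2-L_0^2-2\theta$.

Suppose $d\ge3$. Rotate $g_0$ so that $\K g_0(x_*)=0$, and shrink the neighborhood so that $v_{g_0}\ge1/2$ on it. Place $m\asymp1/\delta$ disjoint, equally spaced bumps along a segment of the equator. Let $h=t_N\sum_j\xi_j\K^{-1}u_j$, with standard normal $\xi_j$ and $t_N$ chosen so that $\E|h|_s^2=M$. By (S3),
$$t_N^2\asymp\delta^{2s+2},\qquad\|A\Omega A\|\le C/m,\qquad\|\Omega\|\le Cm^{-1}\tr\Omega.$$
The information matrix for $(\xi_j)$ has norm $O(N^{-c})$. So $\tr\Pi\sim\tr\Omega\ge(\kappa-C\theta)M\delta_N^{2s}$, and \eqref{c1} holds. For $T=K/\delta$ with $K$ fixed, we have $\E\|h-P_Th\|^2\le CK^{-2s}\delta^{2s}$. Lemma \ref{band} gives
$$\int\big\{\E(P_Th(b))^2\big\}^2d\sigma\le C_Kt_N^4\delta^{-3}\sum_{j,l\le m}\frac1{1+|j-l|}\le C_K\delta^{4s}\log(1/\delta).$$
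Since $\Pi\preceq\Omega$ and $K$ is arbitrary, \eqref{c2} holds. Proposition \ref{lower} gives $\RN\ge(2-o(1))(\kappa-C\theta)M\delta_N^{2s}$.

Suppose $d=2$ and $s>1/2$. Rotate $g_0$ so that $g_0(\mathbf n)\ne0$. Let $h$ be a multiple of $\K^{-1}u_1$ with $|h|_s^2=M$. In the angular variable, $\K^{-1}u=u'(\cdot-\pi/2)/4$. Thus $h$ is supported near $\pm\mathbf n$, has integral zero near each of these points, and satisfies $\|h\|_\infty=O(\delta^{s-1/2})$. For large $N$ the functions $g_0\pm h$ therefore have the sign of $g_0$ and belong to $\G$. The corresponding densities are at squared distance $8\|h\|^2$, and the two laws of the sample are within $N^{-c}$ in total variation. Hence $\RN\ge(2-o(1))\|h\|^2$, and \eqref{ratio} gives the same bound as before. In both cases let $\theta\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{adapt}}]
Condition on $I_1$ and $I_2$. For large $N$, Hoeffding's inequality shows that each interval with $s'\le s$ contains $\langle g,e_l\rangle$ with probability at least $1-2e^{-(\log N)^2/2}$. There are $O(\log^6N)$ basis vectors and $O(\log^3N)$ grid points. Outside an event that contributes $O(N^{-2})$ to the risk, $|\hat\theta_l-\langle g,e_l\rangle|\le2\mathsf r_{s'}$ for every $l$ and every $s'\le s$ in $\mathcal S$.

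Fix a small $\theta>0$ and a dyadic rational $s'\in(s/(1+\theta),s]$, which belongs to $\mathcal S$ for large $N$. Take $W_T$ from Lemma \ref{recon}, for smoothness $s'$ and $T=T_N^{1+\theta}$. Evaluate $\mathsf r_{s'}$ at $c_i=\langle W_T(x_i),e_l\rangle/N_0$. As in \eqref{HS},
$$\E\mathsf r_{s'}^2\le C\log^2N\,\{T^{-2s'}+\|\Sigma_T\|/N_0\}.$$
Assumption \ref{diffuse}(i) gives $T^dD(T)/N\le C\psi T_N^{C\theta}$, and shows that $T_N$ grows at least like a power of $N$. Also $\mathcal E(T)/T\le CT_N^{-c}$. For $\theta$ small enough we conclude that $\E\mathsf r_{s'}^2\le\psi N^{-c'}$ for some $c'>0$ and all large $N$.

Now
$$\|\hat g^{\rm ad}-g\|^2=\operatorname{dist}(g,\operatorname{span}(e_l))^2+\sum_l(\hat\theta_l-\langle g,e_l\rangle)^2.$$
The span contains an estimator whose tuning parameters satisfy the conditions of Proposition \ref{upper}(ii). So $\RN(\hat f^{\rm ad}_\beta)\le2\Lambda_N^\eta+o(\psi)$ for every $\eta>0$. This is the only property of $\hat f_\beta$ used in the proofs of Theorems \ref{main} and \ref{pinsker}.

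The designs of Corollary \ref{poly} satisfy the hypotheses. If $f_X^{-1-\epsilon}$ is integrable, Jensen's inequality shows that $D(T)\asymp T^{d-1}$ for $T\ge1$ and that the densities of $\pi_T$ are bounded in $\mathrm L^{1+\epsilon}$. H\"older's inequality then gives $\mathcal E(T)=O(T^{1-c})$.
\end{proof}

\end{document}
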